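# Spectral decomposition for random interval maps with arbitrary holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider random piecewise monotone interval maps with random holes over an arbitrary ergodic base. The only dynamical assumption is that the weight grows more slowly than the partition function. We prove that, over a finite extension of the base, the transfer operator cocycle has a Perron–Frobenius normal form with finitely many exponentially mixing blocks. We deduce the variational principle and classify the relative equilibrium states. Two consequences are the random version of Hofbauer's theorem on measures of maximal entropy, and Bowen's dimension formula with no restriction on the size or position of the holes.

## 1. Introduction

### 1.1 Previous results

The theory of a single piecewise monotone map needs no mixing assumption. Hofbauer [H] proved that positive entropy implies finitely many ergodic measures of maximal entropy. Hofbauer–Keller [HK] and Baladi–Keller [BK] developed the spectral theory for weights of bounded variation. Raith [R] proved Bowen's formula for expanding maps with holes.

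For random maps, the best Ruelle–Perron–Frobenius theorems use hypotheses that force a single mixing component.

- Buzzi [B1] and Atnip, Froyland, González-Tokman and Vaienti [A1] assume covering.
- With holes, [A2] follows Liverani–Maume-Deschamps [LM] in limiting the growth of clusters of "bad" intervals, and bounds the mass of "good" intervals from below. Nan [N] extends this to countably many branches. Bowen's formula in [A2] also requires bounded distortion and two large image conditions.
- The paper [A3] replaces covering by full branches and a stronger contraction condition.

The authors of [A3] name what is missing: "there is no available decomposition of non-autonomous (random) systems into transitive or irreducible components". They trace the search for an analogue of the normal form of a reducible matrix to [B1, §0.2].

Finiteness without mixing is known in two situations. One concerns absolutely continuous measures of closed Lasota–Yorke systems [B2], where Lebesgue measure is conformal from the start. The other concerns factors of shifts of finite type [PQS, AAY], for which Antonioli, Hong and Quas [AHQ] relate the count to the multiplicity of a Lyapunov exponent. For surface diffeomorphisms driven by an Anosov base, Castro and Froyland [CF] prove countability.

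This paper supplies the decomposition for general weights and holes.

### 1.2 Setting

A *base* is an invertible ergodic measure-preserving map $\sigma$ of a standard probability space $(\Omega,m)$. An *extension* is a base that has it as a factor. We pull objects back to extensions without changing notation. Statements about $\omega$ hold almost surely. A function $C\ge1$ is *tempered* if $\log C(\sigma^n\omega)=o(|n|)$ as $n\to\pm\infty$.

For each $\omega$, let $\mathcal Z_\omega$ be a finite or countable family of disjoint intervals in $I=[0,1]$, called branches. On each branch, $T_\omega$ is continuous and strictly monotone with values in $I$. The complement of the branches is the hole, which may be empty. The weight $g_\omega\ge0$ vanishes off the branches. We label the branches by integers and assume that the label, $T_\omega(x)$ and $g_\omega(x)$ are jointly measurable.

Let $\mathcal Z^n_\omega$ be the family of $n$-cylinders, that is, the branches of $T^n_\omega=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega$. Put
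$$g^n_\omega=\prod_{j<n}g_{\sigma^j\omega}\circ T^j_\omega,\qquad g_Z=g^n_\omega 1_Z\quad(Z\in\mathcal Z^n_\omega),\qquad L^n_\omega f(x)=\sum_{T^n_\omega y=x}g^n_\omega(y)f(y),$$
where $g^n_\omega=0$ off the cylinders. The *survivor set* is $X_\omega=\{x:g^n_\omega(x)>0\text{ for all }n\}$.

Fix $p\ge1$ and let
$$\operatorname{var}f=\sup_{x_0<\dots<x_s}\Big(\sum_i|f(x_{i+1})-f(x_i)|^p\Big)^{1/p}.$$
Let $\mathcal B$ be the space of functions on $\mathbb R$ that vanish outside $I$ and have $\operatorname{var}f<\infty$, modulo changes on countable sets. It is a Banach space, with $\|f\|$ the variation of the left-continuous representative. This is the least variation among representatives. Allowing $p>1$ includes piecewise Hölder weights. We write $\|\cdot\|_\infty$ for the essential supremum.

Put $\Theta_n=\sup g^n_\omega$ and $\Sigma_n=\sum_{Z\in\mathcal Z^n_\omega}\|g_Z\|_\infty$. Our hypotheses are:

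**(H1)** The function $M(\omega)=\max\{1,\,2\sum_{Z\in\mathcal Z_\omega}\operatorname{var}g_Z\}$ satisfies $\log M\in L^1(m)$.

**(H2)** $\theta:=\lim\frac1n\log\Theta_n\;<\;P:=\lim\frac1n\log\Sigma_n$.

Both limits exist and are constant by Kingman's theorem. Condition (H2) is a weak form of the usual contracting potential condition.

Call an open set $U\subset(0,1)$ *admissible* if $\mathbb R\setminus U$ has no isolated points. Let $\mathcal B(U)$ be the closed subspace of functions that vanish at all but countably many points outside $U$.

**Definition.** An *invariant open set* is a measurable family of admissible sets $U_\omega$ with $L_\omega\mathcal B(U_\omega)\subset\mathcal B(U_{\sigma\omega})$. Its exponent is $P(U)=\lim\frac1n\log\|L^n_\omega|_{\mathcal B(U_\omega)}\|$.

A *conformal measure* on $U$ is a measurable family of non-atomic, possibly infinite measures $\nu_\omega$ on $U_\omega$, each a functional of norm one on $\mathcal B(U_\omega)$, together with numbers $\lambda_\omega>0$ such that
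$$\nu_{\sigma\omega}(L_\omega f)=\lambda_\omega\nu_\omega(f)\quad(f\in\mathcal B(U_\omega)),\qquad \int\log\lambda\,dm=P.$$
We then write $\lambda^n_\omega=\prod_{j<n}\lambda_{\sigma^j\omega}$, $\tilde L=L/\lambda$ and $U'=U\setminus\operatorname{supp}\nu$.

A *layer* on $U$ is a conformal measure together with measurable functions $0\le q_\omega\in\mathcal B(U_\omega)$ of tempered norm such that, for some $\gamma>0$ and some tempered $C$,
$$\nu_\omega(q_\omega)=1,\qquad \tilde L_\omega q_\omega-q_{\sigma\omega}\in\mathcal B(U'_{\sigma\omega}),\tag{1.1}$$
$$\operatorname{dist}\big(\tilde L^n_\omega f-\nu_\omega(f)q_{\sigma^n\omega},\ \mathcal B(U'_{\sigma^n\omega})\big)\le C(\omega)e^{-\gamma n}\|f\|\qquad(f\in\mathcal B(U_\omega)).\tag{1.2}$$

A layer is the analogue of a primitive diagonal block of a nonnegative matrix.

### 1.3 Results

**Theorem A (normal form).** *Assume (H1) and (H2). There are an integer $k\ge1$ and an at most $k!$-to-one extension $\hat\Omega$ of $\Omega$, carrying invariant open sets*
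$$(0,1)=U_0\supset U_1\supset\dots\supset U_k,$$
*with the following properties.*

*(a) For $1\le j\le k$ there is a layer $(\nu_j,\lambda_j,q_j)$ on $U_{j-1}$, and $U_j=U_{j-1}\setminus\operatorname{supp}\nu_j$.*

*(b) $P(U_k)<P$. Moreover, $q_k$ can be chosen so that (1.1) and (1.2) hold with $\mathcal B(U_k)$ replaced by $\{0\}$.*

*(c) The top Lyapunov exponent of $L$ on $\mathcal B$ is $P$, and it has multiplicity $k$. Precisely, if $\alpha_r$ denotes the norm distance to the operators of rank at most $r$, then*
$$\lim\tfrac1n\log\alpha_{k-1}(L^n_\omega)=P>\limsup\tfrac1n\log\alpha_k(L^n_\omega).$$

An *invariant measure* is a probability $\mu$ on $\{(\omega,x):x\in X_\omega\}$ that has marginal $m$ and is invariant under $T(\omega,x)=(\sigma\omega,T_\omega x)$. Let $\hat g(\omega,x)$ be the conditional probability of $(\omega,x)$ given its image. The *free energy* is
$$F(\mu)=\int\log(g/\hat g)\,d\mu\in[-\infty,\infty).$$
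If $\log^+\#\mathcal Z_\omega\in L^1$, then $F(\mu)=h_\mu+\int\log g\,d\mu$, where $h_\mu$ is the entropy relative to the base (Lemma 10). An *equilibrium state* is a maximiser of $F$.

**Theorem B (equilibrium states).** *Assume (H1) and (H2). Then $\max F=P$, and the following hold.*

*(a) The set $\mathcal M(\omega)=\{q_j\nu_j:1\le j\le k\}$ depends only on $\omega\in\Omega$. It consists of $k$ mutually singular non-atomic probability measures, and $T_\omega$ pushes it bijectively onto $\mathcal M(\sigma\omega)$.*

*(b) There are $\gamma>0$ and a tempered $C$ such that, for $\eta\in\mathcal M(\omega)$, $f\in\mathcal B$ and bounded Borel $h$,*
$$|\eta(f\cdot h\circ T^n_\omega)-\eta(f)\,\eta(h\circ T^n_\omega)|\le C(\omega)e^{-\gamma n}\|f\|\sup|h|.$$

*(c) Let $\mathcal M_1,\dots,\mathcal M_r$ be the ergodic components of the $k$-to-one system $\{(\omega,\eta):\eta\in\mathcal M(\omega)\}$ over $\Omega$, with degrees $d_1+\dots+d_r=k$. The ergodic equilibrium states are exactly the $r$ measures with fibres $d_i^{-1}\sum_{\eta\in\mathcal M_i(\omega)}\eta$.*

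For $g=1$ on the branches we have $\theta\le0$, and $P$ is the growth rate $h_{\rm top}$ of the number of nondegenerate cylinders. Theorem B therefore gives:

**Corollary C (random Hofbauer theorem).** *If $\log^+\#\mathcal Z_\omega\in L^1$ and $h_{\rm top}>0$, then the ergodic measures of maximal relative entropy form a finite nonempty set. They are exponentially mixing up to a finite extension of the base.*

Critical points and contracting branches are allowed. For example, this applies to $T_\omega(x)=a(\omega)x(1-x)$ for every measurable $a:\Omega\to(0,4]$ with $h_{\rm top}>0$.

The next result says exactly when the Ruelle–Perron–Frobenius theorem holds in its usual form. Let $\mathcal T_\omega=\bigcap_n(T^n_\omega)^{-1}(\text{Borel})$ be the tail $\sigma$-algebra on $X_\omega$.

**Corollary D.** *Under (H1) and (H2), the following are equivalent.*

1. *$k=1$.*
2. *Over $\Omega$ itself there is a layer on $(0,1)$ with $\|\tilde L^n_\omega f-\nu_\omega(f)q_{\sigma^n\omega}\|\le C(\omega)e^{-\gamma n}\|f\|$ for all $f\in\mathcal B$.*
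3. *There is only one equilibrium state, and its fibre measures are trivial on $\mathcal T_\omega$.*

*They hold if, for every open interval $J$ with $J\cap X_\omega$ uncountable, some image $T^n_\omega(J\cap X_\omega)$ contains all but countably many points of $X_{\sigma^n\omega}$.*

For the last theorem, make the following assumptions, with $g=1/|T'|$ on the branches.

**(E)** The branches are open, and $T_\omega$ is $C^1$ with nonzero derivative on each. The functions $\log^+\#\mathcal Z_\omega$ and $\log^+\sup|T'_\omega|$ are integrable, and $g$ satisfies (H1). The survivor sets are nonempty, and the maps expand on average: $\chi:=-\theta>0$.

Let $P(t)$ be the pressure $P$ of the weight $|T'|^{-t}$, and let $\chi_\mu=\int\log|T'|\,d\mu$.

**Theorem E (dimension and escape).** *Under (E), the function $P(t)$ has a unique zero $t_0\in[0,1]$, and*
$$\dim_HX_\omega=t_0.$$
*If $t_0>0$, the ergodic measures whose fibres have dimension $t_0$ form a finite nonempty set. If $P(1)>-\chi$, the Lebesgue escape rate exists and equals*
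$$-\lim\tfrac1n\log\operatorname{Leb}\{g^n_\omega>0\}=-P(1)=\min_\mu(\chi_\mu-h_\mu).$$

### 1.4 Sharpness

The inequality in (H2) must be strict. For the identity map and $g=1$, we have $\theta=P=0$ and every point mass is an equilibrium state.

The normal form cannot be made diagonal. A deterministic Markov map with transition matrix $\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$ has a Jordan block.

The finite extension is also necessary. Let $\Omega=\{\pm1\}^{\mathbb Z}$ be the fair coin shift, and let $I_{\pm1}$ be the two open halves of $I$. Let $T_\omega$ map $I_s$ onto $I_{s\omega_0}$ by two affine branches, with weight $e^s$. Then $\theta=0$ and $P=\log2$.

Suppose there were a conformal measure over $\Omega$. The function $u(\omega,s)=\log(\nu_\omega(I_s)/\nu_\omega(I_{-s}))$ would satisfy
$$u(\omega,s)=2s+u(\sigma\omega,s\omega_0).$$
The map $(\omega,s)\mapsto(\sigma\omega,s\omega_0)$ is a Bernoulli shift in the successive values of $s$. The sets $\{u=\pm\infty\}$ are invariant and have equal measure, so they are null. The displayed equation then makes the distributions of the simple random walk tight, which is false.

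### 1.5 Method

We first allow arbitrary extensions of the base. Over a suitable extension, every invariant open set of exponent $P$ carries a conformal measure (§3). Its tail $\sigma$-algebra is finite, and each atom gives a layer (§4). We remove the support of the layer and repeat. A volume estimate shows that this process stops (§5). Each layer carries exactly one equilibrium state (§6). This describes the layers intrinsically, so they descend to a finite extension (§7).

## 2. Preliminaries

We assume (H1) and (H2) until §8.

### 2.1 The space $\mathcal B$

For $f,h\in\mathcal B$ and an interval $J\subset I$,
$$\|f\|_\infty\le\|f\|,\qquad \big\||f|\big\|\le\|f\|,\qquad \|fh\|\le2\|f\|\|h\|,\qquad\|1_J\|\le2.$$
Elements of $\mathcal B$ have at most countably many discontinuities and are uniform limits of step functions. Monotone changes of variable preserve variation, so $\|L^n(f1_Z)\|=\|g_Zf\|$ for $Z\in\mathcal Z^n_\omega$. In particular $\|L_\omega\|\le M(\omega)$.

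Let $U$ be admissible. An open interval not contained in $U$ contains uncountably many points outside $U$. For left-continuous $f$, put
$$E_Uf(x)=f\big(\max\{y\le x:y\notin U\}\big).$$
Then $\|E_Uf\|\le\|f\|$ and $f-E_Uf\in\mathcal B(U)$. If $f\in\mathcal B(U)$, the left endpoint of each component of $U$ is a limit from the left of zeros of $f$, so $E_Uf=0$. Hence
$$\|E_Uf\|=\operatorname{dist}(f,\mathcal B(U)),$$
and this number bounds $|f|$ outside $U$, up to a countable set.

If $U$ is invariant, then $T^n_\omega(U_\omega\cap X_\omega)\subset U_{\sigma^n\omega}$ up to a countable set. To see this, apply $L^n$ to the indicators of the components of $U_\omega$.

By Helly's theorem, the unit ball of $\mathcal B$ is compact in $L^1(dx)$. The norm and the evaluation $(f,x)\mapsto f(x)$ are Borel for this topology. The operator norms and suprema used below are therefore measurable for the completion of $m$, by the measurable projection theorem.

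### 2.2 Two ergodic lemmas

**Lemma 1.** *(a) Let $S$ be an ergodic probability-preserving map and $u$ a finite measurable function. If the positive or negative part of $u\circ S-u$ is integrable, then $u\circ S-u$ is integrable with integral zero.*

*(b) Let $a_n\ge0$ be submultiplicative over a base, with $\log^+a_1\in L^1$ and $\lim\frac1n\log a_n<\beta$. Then $a_n\le Ce^{\beta n}$ with $C$ tempered.*

*Proof.* (a) By Birkhoff's theorem, $(u\circ S^n-u)/n$ converges almost surely to the integral. It also tends to zero in probability.

(b) Put $a_0=1$ and $C=\sup_{n\ge0}a_ne^{-\beta n}$. Then $C\le\max\{1,e^{-\beta}a_1\}\,C\circ\sigma$. Apply (a) to $\log C$, and then Birkhoff's theorem in both time directions. ∎

The next lemma is a variant of Buzzi's good and bad block argument [B1]. It requires no integrability of $b_N$.

**Lemma 2.** *Let $K\ge1$ with $\log K\in L^1$. Let $a_N,b_N\ge0$ be finite measurable functions with $\limsup\frac1N\log a_N\le\alpha<\beta$. Then there are $N$, $b\ge1$ and a tempered $C$ with the following property for almost every $\omega$. If $u_n,v_n\ge0$ satisfy $u_{n+1}\le K(\sigma^n\omega)u_n$ for all $n$, and*
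$$u_{n+N}\le a_N(\sigma^n\omega)u_n+bv_n\quad\text{whenever }b_N(\sigma^n\omega)\le b,$$
*then*
$$u_n\le C(\sigma^n\omega)\Big(e^{\beta n}u_0+\sum_{j<n}e^{\beta(n-j)}v_j\Big).$$

*Proof.* Increase $\alpha$ slightly so that the bound on the limsup is strict. Put
$$G=\{a_N\le e^{\alpha N},\ b_N\le b\},\qquad\psi=\alpha+(|\alpha|+\log K)1_{\Omega\setminus G}.$$
Choose $N$, and then $b$, so large that $\int\psi\,dm<\beta$.

Move from time $0$ towards time $n$. From $t\le n-N$, step to $t+N$ if $\sigma^t\omega\in G$, and to $t+1$ otherwise. A step from $t$ to $t'$ multiplies $u$ by at most $\exp\sum_{t\le i<t'}\psi(\sigma^i\omega)$. A step of the first kind also adds $bv_t$. Finish with fewer than $N$ unit steps, at an extra cost of at most $\prod_{i=1}^Ne^{|\alpha|}K(\sigma^{n-i}\omega)$. This is a tempered function of $\sigma^n\omega$.

Finally, Lemma 1(b) for $\sigma^{-1}$ gives $\exp\sum_{t\le i<n}\psi(\sigma^i\omega)\le D(\sigma^n\omega)e^{\beta(n-t)}$ with $D$ tempered. ∎

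### 2.3 Approximation by step functions

Let $\mathcal D_l$ be the family of open dyadic intervals of length $2^{-l}$ in $I$. An *$l$-sample* of $f\in\mathcal B$ is a function $\bar f\in\mathcal B$ that is constant on each $A\in\mathcal D_l$, with a value in $[\inf_Af,\sup_Af]$. Here we use the left-continuous representative.

Every sample satisfies $\|\bar f\|\le\|f\|$. This is clear when the constants are values of $f$, and the general case follows by convexity. Put
$$\kappa_n=11\,\Theta_n^{1/p}\,\Sigma_n^{1-1/p}>0.$$
By (H2) we can fix a real number $\kappa$ with $\lim\frac1n\log\kappa_n<\kappa<P$. The following is a version of the classical finite-rank approximation (compare [BK]).

**Lemma 3.** *There are measurable integers $l_n(\omega)$ such that every $f\in\mathcal B$ and every $l_n$-sample $\bar f$ of $f$ satisfy*
$$\sum_{Z\in\mathcal Z^n_\omega}\|g_Z(f-\bar f)\|\le\kappa_n\|f\|.$$
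*In particular, $L^n(f-\bar f)$ and $L^n|f-\bar f|$ have norm at most $\kappa_n\|f\|$.*

*Proof.* Write $s_Z=\|g_Z\|_\infty$, and let $\operatorname{var}_A$ denote variation on $A$. By (H1), $\sum_Z\|g_Z\|<\infty$. Choose a finite family $\mathcal F$ of cylinders with $s_Z>0$ such that $4\sum_{Z\notin\mathcal F}\|g_Z\|\le\kappa_n/11$. The cylinders outside $\mathcal F$ contribute at most $\kappa_n\|f\|/11$.

The variation of an element of $\mathcal B$ on $(x,x+\epsilon)$ or $(x-\epsilon,x)$ tends to zero with $\epsilon$. Otherwise infinitely many disjoint chains of points would each contribute a fixed amount. The jumps of $g_Z$ are at most $s_Z$. By compactness we can therefore choose $l$ so that every $Z\in\mathcal F$ is longer than $2^{-l}$ and has $\operatorname{var}_Ag_Z\le2s_Z$ for all $A\in\mathcal D_l$. Taking the first suitable $\mathcal F$ and $l$ in fixed enumerations makes the choice measurable.

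Separating increments within one dyadic interval from those between different intervals gives, for $h\in\mathcal B$,
$$\|h\|^p\le\sum_A\big((\operatorname{var}_Ah)^p+2^p\sup_A|h|^p\big).$$
Take $h=g_Z(f-\bar f)$ with $Z\in\mathcal F$. Then $\sup_A|h|\le s_Z\operatorname{var}_Af$ and $\operatorname{var}_Ah\le3s_Z\operatorname{var}_Af$. Thus
$$\|h\|\le5s_Zt_Z,\qquad\text{where } t_Z^p=\sum_{A\cap Z\neq\emptyset}(\operatorname{var}_Af)^p.$$
Each $A$ meets at most two members of $\mathcal F$, so $\sum t_Z^p\le2\|f\|^p$. Hölder's inequality gives
$$\sum_{\mathcal F}s_Zt_Z\le\Sigma_n^{1-1/p}\Big(\sum_{\mathcal F}s_Zt_Z^p\Big)^{1/p}\le2\,\Theta_n^{1/p}\Sigma_n^{1-1/p}\|f\|.\qquad∎$$

**Lemma 4.** $\lim\frac1n\log\|L^n_\omega\|=\limsup\frac1n\log\int L^n_\omega1\,dx=P$.

*Proof.* Put $f_Z=L^n1_Z$ and $V_n=\sum_{Z\in\mathcal Z^n_\omega}\|f_Z\|$. Then
$$V_{n+N}=\sum_{Z\in\mathcal Z^n_\omega}\ \sum_{Z'\in\mathcal Z^N_{\sigma^n\omega}}\|g_{Z'}f_Z\|,$$
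so $V_{n+1}\le M(\sigma^n\omega)V_n$. The $l$-sample of $f_Z$ given by Lebesgue averages has norm at most $2^{l+1}\int f_Z\,dx$. With $b_N=2^{l_N+2}V_N$, Lemma 3 yields
$$V_{n+N}\le\kappa_N(\sigma^n\omega)V_n+b_N(\sigma^n\omega)\int L^n1\,dx.$$
Let $\rho$ be the limsup in the statement. Lemma 2 gives $\limsup\frac1n\log V_n\le\max\{\kappa,\rho\}$. Since $\int L^n1\,dx\le\Sigma_n\le V_n$ and $\kappa<P$, we get $\rho=P$ and $\frac1n\log V_n\to P$. Finally, $\frac12\int L^n1\,dx\le\|L^n\|\le2V_n$, and $\frac1n\log\|L^n\|$ converges by Kingman's theorem. ∎

## 3. Conformal measures over an extension

Let $U$ be an invariant open set. For $f\in\mathcal B(U_\omega)$, define $\Pi_nf$ on $A\in\mathcal D_{l_n(\omega)}$ as the Lebesgue average of $f$ if $A\subset U_\omega$, and as zero otherwise. By admissibility this is a sample of $f$. Thus $\Pi_n$ is an operator on $\mathcal B(U_\omega)$ with
$$\operatorname{rank}\Pi_n\le2^{l_n},\qquad\|\Pi_n\|\le1,\qquad\|\Pi_nf\|\le2^{l_n+1}\int|f|\,dx.$$

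**Proposition 5.** *If $P(U)=P$, then $U$ carries a conformal measure over some extension.*

*Proof.* **Step 1: approximate solutions.** Let $u_n(\omega)$ be the norm of $L^n_\omega$ on $\mathcal B(U_\omega)$. Let $v_n(\omega)$ be the norm of the functional $f\mapsto\int L^n_\omega f\,dx$ on the same space. Since $|L^nf|\le L^n|f|$, Lemma 3 gives
$$u_{n+N}\le\kappa_N(\sigma^n\omega)u_n+b_N(\sigma^n\omega)v_n,\qquad b_N=2^{l_N+1}\|L^N\|.$$
By Lemma 2, $\limsup\frac1n\log v_n=P$. Also $v_n>0$ for all $n$, since $v_n=0$ would imply $u_n=0$.

For integers $i\le r$, define a positive functional of norm one on $\mathcal B(U_{\sigma^i\omega})$ by
$$\nu^{[r]}_i(f)=\frac1{v_{r-i}(\sigma^i\omega)}\int L^{r-i}_{\sigma^i\omega}f\,dx.$$
Put $\nu_i^{[r]}=0$ for $i>r$, and $\lambda^{[r]}_i=\|\nu^{[r]}_{i+1}\circ L_{\sigma^i\omega}\|\le M(\sigma^i\omega)$. Dropping the superscript, we have for all $i$ and $n$
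$$\nu_{i+1}\circ L_{\sigma^i\omega}=\lambda_i\nu_i,\qquad \lambda_i\cdots\lambda_{i+n-1}\big(1-\|\nu_i\circ\Pi_n\|\big)\le\kappa_n(\sigma^i\omega).\tag{3.1}$$
For the inequality, either $\lambda_i=0$, or $\|\nu_i\|=1$ and the left side is at most $\|\nu_{i+n}\circ L^n(1-\Pi_n)\|$. Both relations pass to weak\* limits, because $\Pi_n$ has finite rank.

**Step 2: a stationary solution.** Record such a sequence as the point
$$y^{[r]}(\omega)=\Big(\lambda_i/M(\sigma^i\omega),\ (\nu_i(1_J))_J\Big)_{i\in\mathbb Z}$$
of a countable product $Y$ of compact intervals. Here $J$ runs over the open intervals with rational endpoints, and the entry is zero when $J\not\subset U_{\sigma^i\omega}$.

Let $Y_\omega$ be the closure of $\{y^{[r]}(\omega):r\in\mathbb Z\}$. The shift $S$ satisfies $Sy^{[r]}(\omega)=y^{[r-1]}(\sigma\omega)$, so $SY_\omega=Y_{\sigma\omega}$. By Banach–Alaoglu, every point of $Y_\omega$ records some sequence of positive functionals of norm at most one satisfying (3.1).

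The functions $s_n=\sup_r\log(\lambda^{[r]}_0\cdots\lambda^{[r]}_{n-1})$ are subadditive. Taking $r=n$ and using $v_0\le1$ gives $s_n\ge\log v_n$. By Kingman's theorem, $\int s_n\,dm\ge nP$.

Choose $r=r(n,\omega)$ measurably so that it attains $s_n$ up to an error of $1$. Push $m$ to the graph of $y^{[r(n,\omega)]}(\omega)$ and average the first $n$ images under $\sigma\times S$. The resulting measure $\rho_n$ has marginal $m$, is carried by $\{y\in Y_\omega\}$, and satisfies $\int\log\lambda_0\,d\rho_n\ge P-1/n$.

The probabilities on $\Omega\times Y$ with marginal $m$ are compact for the topology of integration against bounded functions that are measurable in $\omega$ and continuous in $y$ [C, Ch. 4]. A limit point $\rho$ of $(\rho_n)$ is invariant. Testing against $\operatorname{dist}(y,Y_\omega)$ shows that it is carried by $\{y\in Y_\omega\}$. Testing against $\max\{\log(\lambda_0/M),-c\}$ and letting $c\to\infty$ gives $\int\log\lambda_0\,d\rho\ge P$. Choose an ergodic component with these properties and with marginal $m$. This is the extension.

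**Step 3: the functionals are measures.** Fix a typical point of the extension, and any sequence of functionals as above that it records. By Birkhoff's theorem,
$$\epsilon_n:=\kappa_n/(\lambda_0\cdots\lambda_{n-1})\to0.$$
So (3.1) gives $\|\nu_0\|=1$, and Lemma 3 gives
$$\nu_0(|f-\Pi_nf|)\le\epsilon_n\|f\|\qquad(f\in\mathcal B(U_\omega)).\tag{3.2}$$
In particular $\nu_0(1_J)\le2\epsilon_n+2^{l_n+1}|J|$ for every interval $J\subset U_\omega$ and every $n$.

On the closure of each component $(a,b)$ of $U_\omega$, the function $x\mapsto\nu_0(1_{(a,x)})$ is therefore continuous and nondecreasing. These functions define a non-atomic measure on $U_\omega$. By positivity and uniform approximation by step functions, this measure represents $\nu_0$ on functions supported in finitely many components.

Let $W_s$ be the union of the first $s$ components, and let $0\le f\in\mathcal B(U_\omega)$. For fixed $n$ and large $s$, we have $f-f1_{W_s}\le|f-\Pi_nf|$. Thus $\nu_0(f1_{W_s})\to\nu_0(f)$ by (3.2), and the measure represents $\nu_0$ on all of $\mathcal B(U_\omega)$.

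The same argument applies to every $\nu_i$. These measures are determined by the recorded values, so they form a measurable equivariant family. Finally, $\lambda_0\cdots\lambda_{n-1}=\|\nu_n\circ L^n\|\le\|L^n\|$, so $\int\log\lambda_0=P$ by Lemma 4. ∎

## 4. From a conformal measure to a layer

Let $(\nu,\lambda)$ be a conformal measure on $U$. Then $\lambda\le M$, and Lemma 3 gives (3.2) with $\epsilon_n=\kappa_n/\lambda^n_\omega\to0$.

The set $U'=U\setminus\operatorname{supp}\nu$ is admissible because $\nu$ has no atoms. A function with $\nu(|f|)=0$ vanishes at each of its continuity points in the support. Hence
$$\mathcal B(U')=\{f\in\mathcal B(U):\nu(|f|)=0\},$$
and $U'$ is invariant. Write $\|f\|_\nu=\operatorname{dist}(f,\mathcal B(U'))$. Then $\nu(|f|)\le\|f\|_\nu$.

Both sides of the conformality equation define measures on $U_\omega$ that are finite on each component. The equation thus extends to Borel functions:
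$$\nu_\omega(f\cdot h\circ T^n_\omega)=\nu_{\sigma^n\omega}(h\,\tilde L^n_\omega f)\tag{4.1}$$
for bounded $h$ and integrable $f$ vanishing off $U_\omega$. In particular, $\nu_\omega$ is carried by $X_\omega$, preimages of null sets are null, and $\tilde L$ is a contraction between the $L^1$ spaces.

We need two estimates. The first is a Lasota–Yorke inequality: with $\delta=P-\kappa$ and a tempered $C$,
$$\|\tilde L^n_\omega f\|_\nu\le C(\sigma^n\omega)\Big(e^{-\delta n}\|f\|_\nu+\sum_{j<n}e^{-\delta(n-j)}\nu_{\sigma^j\omega}(|\tilde L^j_\omega f|)\Big).\tag{4.2}$$
To prove it, replace $f$ by $E_{U'}f$ and choose an $l_N$-sample as follows. Use zero on intervals $A\not\subset U$, and the $\nu$-average on intervals $A\subset U$ of positive measure. The remaining intervals lie in $U'$ and do not affect $\|\tilde L^N\bar f\|_\nu$. Lemma 3 gives
$$\|\tilde L^Nf\|_\nu\le\epsilon_N\|f\|_\nu+b_N\,\nu(|f|),\qquad b_N=2\|\tilde L^N\|\sum_{A\subset U,\ \nu(A)>0}\nu(A)^{-1},$$
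where $A$ ranges over $\mathcal D_{l_N}$. Now apply Lemma 2 with $K=M/\lambda$.

The second estimate follows from (3.2) and the volume bound for nets in finite dimension:

**(4.3)** The set $\{f\in\mathcal B(U_\omega):\|f\|_\nu\le1\}$ has a $2\epsilon_n$-net in $L^1(\nu_\omega)$ with at most $(1+2/\epsilon_n)^{2^{l_n}}$ elements.

**Lemma 6.** *If $U$ carries a conformal measure, then over a finite extension it carries one that is trivial on $\mathcal T_\omega$.*

*Proof.* Let $G_1,\dots,G_r\in\mathcal T_\omega$ be disjoint sets of positive measure. Choose a probability density on each $G_i$, and approximate it within $1/4$ in $L^1(\nu_\omega)$ by a probability density $f_i\in\mathcal B(U_\omega)$. The sets $T^n_\omega G_i$ are disjoint. So the functions $\tilde L^nf_i$ are at mutual $L^1$ distance at least $3/2$.

By (4.2), for large $n$ they satisfy $\|\tilde L^nf_i\|_\nu\le C(\sigma^n\omega)/(1-e^{-\delta})$. By (4.3), there is a finite measurable function $R$, independent of the $G_i$, with $r\le R(\sigma^n\omega)$ for all large $n$. Recurrence gives $\liminf R(\sigma^n\omega)<\infty$. Thus $\mathcal T_\omega$ consists, modulo null sets, of finitely many atoms, say $d(\omega)$.

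The atoms can be listed measurably. Take a jointly measurable probability density $w$ that is positive exactly on $U$. By (4.1) and the reverse martingale theorem, the limits
$$\lim_n\frac{L^n_\omega(w1_J)}{L^n_\omega w}(T^n_\omega x),\qquad J\text{ a rational interval},$$
give the measure $w\nu_\omega$ conditioned on the atom of $x$. The atoms are the level sets of this jointly measurable function.

We have $\mathcal T_\omega=T_\omega^{-1}\mathcal T_{\sigma\omega}$. The preimage of an atom is therefore an atom or a null set, so $d(\omega)\le d(\sigma\omega)$. Hence $d$ is constant, and taking preimages is a bijection on atoms. The pairs $(\omega,G)$, with $G$ an atom, form an invertible finite-to-one system over the base. Take an ergodic component.

By (4.1), the restrictions $\nu_\omega|_G$ satisfy the conformality equation with the same $\lambda$. Normalise them to have norm one. The new multiplier $\lambda'$ is at most $M$, and $\log\lambda'-\log\lambda$ is a coboundary. Lemma 1(a) gives $\int\log\lambda'=P$. ∎

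**Lemma 7.** *If $\nu$ is trivial on $\mathcal T_\omega$, then $\tilde L$ has negative Lyapunov exponent on $\ker\nu/\mathcal B(U')$.*

*Proof.* We begin with Lin's argument [L]. Let $\nu_\omega(f)=0$ and $h_n=\operatorname{sgn}\tilde L^nf$. Then $\nu(|\tilde L^nf|)=\nu_\omega(f\cdot h_n\circ T^n_\omega)$. Every weak\* limit point of $h_n\circ T^n_\omega$ in $L^\infty(\nu_\omega)$ is tail measurable, hence constant. So $\nu(|\tilde L^nf|)\to0$. By (4.3), the convergence is uniform over $f\in\ker\nu_\omega$ with $\|f\|_\nu\le1$.

Let $a_n(\omega)$ be the norm of $\tilde L^n_\omega$ on $\ker\nu_\omega/\mathcal B(U'_\omega)$. Then (4.2) gives
$$a_n(\omega)\le C(\sigma^n\omega)\,\zeta_n(\omega),\qquad\zeta_n\to0,\qquad\zeta_n\le(1-e^{-\delta})^{-1}.$$
Let $\tau_i$ be the successive return times to a set $\{C\le c\}$ of positive measure. On this set, the functions $\log a_{\tau_i}$ are subadditive over the induced map, uniformly bounded above, and tend to $-\infty$. By Fatou's lemma one of them has negative integral. Kingman's theorem gives $\lim\frac1i\log a_{\tau_i}<0$. Since $\tau_i/i$ has a finite positive limit, the exponent of $a_n$ is negative. ∎

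**Lemma 8.** *Let $W$ be $U'$ or $\emptyset$. If $\tilde L$ has negative exponent on $\ker\nu/\mathcal B(W)$, then there is a $q\ge0$ of tempered norm satisfying (1.1) and (1.2) with $W$ in place of $U'$.*

*Proof.* Work in the Banach spaces $\mathcal B(U_\omega)/\mathcal B(W_\omega)$. Let $f_\omega=1_J/\nu_\omega(J)$, where $J$ is the first rational interval in $U_\omega$ of positive measure. Choose $c$ so that $\{\|f_\omega\|\le c\}$ has positive measure. Let $n_1<n_2<\dots$ be the times $n\ge0$ with $\|f_{\sigma^{-n}\omega}\|\le c$, and put
$$h_i=\tilde L^{n_i}_{\sigma^{-n_i}\omega}f_{\sigma^{-n_i}\omega}.$$
By Birkhoff's theorem, $n_{i+1}/n_i\to1$ and $\prod_{n_i<t\le n_{i+1}}(M/\lambda)(\sigma^{-t}\omega)=e^{o(n_i)}$. So $h_{i+1}-h_i$ is the image under $\tilde L^{n_i}$ of an element of $\ker\nu$ of norm at most $e^{o(n_i)}$. By Lemma 1(b) it is exponentially small.

Put $q_\omega=\lim E_Wh_i$. This function is measurable and nonnegative, and satisfies (1.1) with $W$ in place of $U'$. Since $1\le\|q_{\sigma\omega}\|\le(M/\lambda)(\omega)\|q_\omega\|$, its norm is tempered by Lemma 1(a). For (1.2), apply Lemma 1(b) to $f-\nu(f)q\in\ker\nu$. ∎

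Together, Proposition 5 and Lemmas 6–8 show that **every invariant open set of exponent $P$ carries a layer over some extension.**

## 5. The filtration is finite

By Lemma 4, $U_0=(0,1)$ has exponent $P$. As long as $P(U_{j-1})=P$, pass to an extension that carries a layer on $U_{j-1}$, and put $U_j=U_{j-1}\setminus\operatorname{supp}\nu_j$. Earlier layers remain layers when pulled back.

To bound the number of steps, we first make an estimate over the original base. By Lemma 3, the image of the unit ball under $L^N_\omega$ can be covered by at most
$$b_N=(1+2\|L^N_\omega\|/\kappa_N)^{2^{l_N}}$$
balls of radius $a_N=2\kappa_N$. Take $N$ and $b$ from Lemma 2, with $K=M$ and $\beta=\kappa$. Let $u_n$ be the infimum of the radii for which at most $b^n$ balls cover the image of the unit ball under $L^n_\omega$. The hypotheses of Lemma 2 hold with $v_n=0$, so
$$u_n\le e^{\kappa n+o(n)}.\tag{5.1}$$

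Suppose that $r$ layers have been constructed. Extend each $\nu_{j,\sigma^n\omega}$ to a functional $\ell_j$ of norm one on $\mathcal B$, and form the matrix
$$A_n=\big(\ell_j(L^n_\omega q_{i,\omega})\big)_{j,i\le r}.$$
If $i>j$, then $L^nq_i\in\mathcal B(U_j)$ and the entry vanishes. The diagonal entries are $\lambda^n_{j,\omega}$. Thus
$$\det A_n=e^{rPn+o(n)}.\tag{5.2}$$
By (5.1), the set $A_n[-1,1]^r$ is covered by at most $b^n$ cubes of side $e^{\kappa n+o(n)}$. Comparing volumes gives
$$r(P-\kappa)\le\log b.$$
The construction therefore stops after some number $k\ge1$ of steps, over an extension $\Omega'$, with $P(U_k)<P$.

**Proof of Theorem A(c).** Take $r=k$. The matrix $A_n$ has norm $O(\|L^n\|)$ and lies within $O(\alpha_{k-1}(L^n))$ of a singular matrix. So $\det A_n=O(\alpha_{k-1}(L^n)\|L^n\|^{k-1})$. With (5.2) and Lemma 4, this gives the first limit.

For the second, (1.2) lets us write, on $\mathcal B(U_{j-1})$,
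$$L^s=R_j+D_j+H_j,\qquad R_jf=\lambda_j^s\nu_j(f)q_j,\qquad D_j=E_{U_j}(L^s-R_j).$$
Here $R_j$ has rank one, $\|D_j\|\le C\lambda_j^se^{-\gamma s}$, and $H_j$ maps into $\mathcal B(U_j)$.

Cut $[0,n)$ into $k+1$ blocks of length $s=n/(k+1)+O(1)$. By temperedness, Lemma 1(b) and Birkhoff's theorem, on each block the operators $L^s$ and $H_j$ have norm at most $e^{Ps+o(n)}$. The operators $D_j$ and $L^s|_{\mathcal B(U_k)}$ have norm at most $e^{(P-\gamma')s+o(n)}$ for some $\gamma'>0$.

For $j=1,\dots,k$ in turn, apply the $j$th decomposition on the $j$th block to the term $H_{j-1}\cdots H_1$. This writes $L^n$ as a sum of $k$ terms of rank at most one, $k$ terms containing some $D_j$, and the term $L^sH_k\cdots H_1$. The last $k+1$ terms have norm at most $e^{Pn-\gamma'n/(k+1)+o(n)}$. ∎

## 6. Equilibrium states

Let $\mu$ be an invariant measure and put $\hat g^n=\prod_{j<n}\hat g\circ T^j$. By the definition of $\hat g$,
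$$\mu_\omega(f)=\int\sum_{T^n_\omega y=x}\hat g^n_\omega(y)f(y)\,d\mu_{\sigma^n\omega}(x).\tag{6.1}$$
Hence, for $f\ge0$,
$$\mu_\omega(fg^n/\hat g^n)\le\mu_{\sigma^n\omega}(L^n_\omega f).$$
Taking $n=1$ and $f=1$ shows that $\log^+(g/\hat g)$ is integrable, so $F$ is well defined. If $\mu$ is ergodic, Birkhoff's theorem also gives
$$F(\mu)\le\liminf\tfrac1n\log\mu_{\sigma^n\omega}(L^n_\omega f)\qquad\text{whenever }f\ge0\text{ and }\mu_\omega(f)>0.\tag{6.2}$$

Invariant sets are measurable with respect to the image of a point. So $\hat g$ also serves for almost every ergodic component of $\mu$, and $F(\mu)$ is the average of $F$ over these components. Lifting $\mu$ to an extension, with the same fibre measures, does not change $F$.

**Proposition 9.** *Suppose a base carries $k$ successive layers as in §5, with $P(U_k)<P$. Then $\max F=P$ over this base, and its ergodic equilibrium states are exactly $\mu_j=q_j\nu_j$, $1\le j\le k$.*

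*Proof.* **Upper bound.** Let $\mu$ be ergodic. The function $\mu_\omega(\{x\})$ does not decrease along orbits, so it is constant. If it is positive, then $\hat g=1$ and $F(\mu)=\int\log g\,d\mu\le\theta<P$. Otherwise the fibre measures have no atoms. Then (6.2) with $f=1$ and Lemma 4 give $F(\mu)\le P$.

**Existence.** By (4.1) and (1.1), $\mu_j$ is invariant and has $\hat g=gq_j/(\lambda_j\,q_j\circ T)$. Therefore
$$\log(g/\hat g)=\log\lambda_j+\log q_j\circ T-\log q_j.$$
Lemma 1(a) gives $F(\mu_j)=P$.

**Classification.** Let $\mu$ be an ergodic equilibrium state. Its fibre measures have no atoms, so we may ignore countable sets. Each $U_j$ is forward invariant and hence has $\mu$-measure zero or one.

If $\mu(U_k)=1$, apply (6.2) to the indicator of an interval in $U_{k,\omega}$ of positive measure. This gives $F(\mu)\le P(U_k)<P$, a contradiction. So $\mu$ is carried by $U_{j-1}\setminus U_j$ for some $j$. We drop the index $j$ and show that $\mu=q\nu$.

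By (1.1) and (1.2), the following hold $\mu_{\sigma^n\omega}$-almost everywhere, for $f\in\mathcal B(U_{j-1,\omega})$:
$$\tilde L^n_\omega q_\omega=q_{\sigma^n\omega},\qquad|\tilde L^n_\omega f-\nu_\omega(f)q_{\sigma^n\omega}|\le C(\omega)e^{-\gamma n}\|f\|.\tag{6.3}$$
The first relation gives $\lambda\,q\circ T\ge gq$, so $\{q>0\}$ is forward invariant modulo $\mu$. If $q=0$ almost everywhere, the second relation and (6.2) give $F(\mu)\le P-\gamma$. Hence $q>0$ almost everywhere.

Put $w^n=g^nq/(\lambda^n\,q\circ T^n)$ and $w=w^1$. By (6.3), $w^n$ sums to one over the $T^n$-preimages of almost every point. So $\int w/\hat g\,d\mu\le1$ by (6.1), and $\log^+(w/\hat g)$ is integrable. Lemma 1(a) now gives
$$\int\log(w/\hat g)\,d\mu=F(\mu)-\int\log\lambda\,dm=0.$$
By strict concavity of the logarithm, $w=\hat g$ almost everywhere, and so $w^n=\hat g^n$ almost everywhere. Both sum to one over preimages. They therefore agree at all preimages of almost every point.

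For an interval $J$, equation (6.1) becomes $\mu_\omega(J)=\mu_{\sigma^n\omega}\big(\tilde L^n(1_Jq_\omega)/q_{\sigma^n\omega}\big)$. By (6.3),
$$|\mu_\omega(J)-\nu_\omega(1_Jq_\omega)|\le\int\min\{1,\ C'(\omega)e^{-\gamma n}/q_{\sigma^n\omega}\}\,d\mu_{\sigma^n\omega}.$$
Given $\epsilon>0$, choose $c>0$ so that $\{\omega:\mu_\omega(q_\omega<c)<\epsilon\}$ has positive measure. Along the visits of $\sigma^n\omega$ to this set, the right side has limsup at most $\epsilon$. Thus $\mu=\mu_j$.

Finally, almost every ergodic component of $\mu_j$ is an equilibrium state carried by $U_{j-1}\setminus U_j$. So $\mu_j$ is ergodic. ∎

We now identify $F$ with the usual free energy. Let $Z_n(x)$ be the $n$-cylinder containing $x$. We use the relative Shannon–McMillan–Breiman theorem (see [Bo]): if $\mu$ is ergodic and $H_\mu(\mathcal Z\mid\Omega)<\infty$, then $-\frac1n\log\mu_\omega(Z_n(x))$ converges almost everywhere to the relative entropy rate of $\mathcal Z$.

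**Lemma 10.** *If $\log^+\#\mathcal Z_\omega\in L^1$, then $h_\mu$ is the relative entropy rate of $\mathcal Z$, and $h_\mu=-\int\log\hat g\,d\mu$.*

*Proof.* We may assume that $\mu$ is ergodic. Let $\xi$ be a finite partition of $I$ into intervals. By monotonicity, $\bigvee_{j<n}(T_\omega^j)^{-1}\xi$ cuts each $n$-cylinder into at most $n\#\xi$ pieces. So $\mathcal Z\vee\xi$ and $\mathcal Z$ have the same relative entropy rate. Refining $\xi$ proves the first claim. With $\mathcal A$ the full $\sigma$-algebra, it follows that
$$h_\mu=H_\mu\Big(\mathcal Z\,\Big|\,\Omega\vee\bigvee_{j\ge1}T^{-j}\mathcal Z\Big)\ge H_\mu(\mathcal Z\mid T^{-1}\mathcal A)=-\int\log\hat g\,d\mu\ge0.$$
If $h_\mu=0$, we are done. Otherwise $\mu_\omega(Z_n(x))\to0$ almost everywhere. In each fibre only countably many sets $\bigcap_nZ_n(x)$ are nondegenerate intervals. So almost every point is determined by $\omega$ and its itinerary, and the first inequality is an equality. ∎

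## 7. Descent to a finite extension

Let $\Omega'$ be the extension from §5, and consider the relatively independent joining $\Omega'\times_\Omega\Omega'$. Almost every ergodic component of this joining extends $\Omega'$ in two ways. Over such a component, Proposition 9 applies to both pulled-back systems of layers. Both therefore give the complete list of ergodic equilibrium states.

It follows that the unordered set $\{\mu_{1,\omega'},\dots,\mu_{k,\omega'}\}$ is almost surely the same at two conditionally independent points above $\omega$. It is thus a function $\mathcal M(\omega)$ of $\omega$ alone. Its members are carried by the disjoint sets $U_{j-1}\setminus U_j$, and $T_\omega$ maps it bijectively onto $\mathcal M(\sigma\omega)$. This proves Theorem B(a).

Let $\hat\Omega$ be the factor of $\Omega'$ given by
$$\omega'\mapsto(\omega,\mu_{1,\omega'},\dots,\mu_{k,\omega'}).$$
By the bijectivity just noted, it is an invertible extension of $\Omega$. It is at most $k!$-to-one.

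**Proof of Theorem A(a).** We show by induction that the layers are defined over $\hat\Omega$. Suppose $U_{j-1}$ is. For $f\in\mathcal B(U_{j-1})$, (1.2) gives
$$\mu_{j,\sigma^n\omega'}(L^nf)/\lambda^n_j=\nu_j(f)\,\mu_{j,\sigma^n\omega'}(q_j)+O(e^{-\gamma n}).$$
The positive function $\mu_j(q_j)$ is bounded below along infinitely many times, by recurrence. Hence
$$\ker\nu_j=\Big\{f\in\mathcal B(U_{j-1}):\limsup\tfrac1n\log|\mu_{j,\sigma^n\omega'}(L^nf)|<P\Big\}.$$
The right side depends only on the point of $\hat\Omega$. A positive functional of norm one is determined by its kernel. So $\nu_j$ depends only on that point, and hence so do $\lambda_j$ and $U_j$.

The equation $\mu_j=q_j\nu_j$ determines $q_j$ modulo $\mathcal B(U_j)$, and we take the representative $E_{U_j}q_j$. The least $C\ge1$ that works in (1.2) is then a tempered function on $\hat\Omega$. ∎

**Proof of Theorem A(b).** We already have $P(U_k)<P$. Work over $\hat\Omega$, normalise by $\lambda_k$, and let $f\in\ker\nu_k$ with $\|f\|\le1$. Split $h=\tilde L^nf$ as
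$$h=E_{U_k}h+(h-E_{U_k}h).$$
The first part is exponentially small. The second lies in $\mathcal B(U_k)$ and has norm at most $e^{o(n)}$. By Lemma 1(b), the next $n$ iterates expand the first part by at most $e^{o(n)}$ and contract the second exponentially. These estimates are uniform in $f$, so $\tilde L$ has negative exponent on $\ker\nu_k$.

Apply Lemma 8 with $W=\emptyset$. By Proposition 9, the new $q_k$ gives the same measure $\mu_k$. ∎

**Proof of Theorem B(b).** By (4.1), the correlation for $\eta=\mu_j$ equals
$$\nu_j\Big(h\cdot\big(\tilde L^n(fq_j)-\nu_j(fq_j)\,q_j\big)\Big).$$
Use (1.2), the inequality $\nu_j(|u|)\le\|u\|_{\nu_j}$, and $\|fq_j\|\le2\|f\|\|q_j\|$. Taking the maximum of the constants over the finite fibres of $\hat\Omega$ gives a tempered function on $\Omega$. ∎

**Proof of Theorem B(c) and of $\max F=P$.** Lift an invariant measure $\mu$ from $\Omega$ to $\hat\Omega$. By Proposition 9, $F(\mu)\le P$, with equality exactly when the lift is a convex combination of the $\mu_j$. In that case
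$$\mu_\omega=\sum_{\eta\in\mathcal M(\omega)}c(\omega,\eta)\,\eta.$$
The coefficients are unique by mutual singularity. So $c$ is an invariant function, and is constant on each $\mathcal M_i$.

Conversely, let $c$ be an invariant system of probability weights. Each $c(\omega,\mu_{j,\hat\omega})$ is constant on $\hat\Omega$, so $c$ defines a measure with $F=P$. The equilibrium states therefore form a simplex with the stated vertices. Ergodic components of equilibrium states are equilibrium states, so the vertices are exactly the ergodic ones. ∎

**Proof of Corollary D.** If $k=1$, then $\hat\Omega=\Omega$, and Theorem A(b) gives (2). Conversely, (2) implies $\limsup\frac1n\log\alpha_1(L^n)<P$, so $k=1$ by Theorem A(c).

If $k=1$, Theorem B gives uniqueness, and part (b) gives tail triviality. Conversely, a unique equilibrium state has fibres $\frac1k\sum_j\mu_j$. The tail set $\{x:T^nx\in U_1\text{ for all large }n\}$ has measure $1-1/k$, so (3) forces $k=1$.

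Finally, suppose $k\ge2$, and take an open interval $J\subset U_1$ with $\mu_2(J)>0$. Then $J\cap X_\omega$ is uncountable, and its images stay in $U_1$ up to countable sets. The non-atomic measure $\mu_1$ is carried by the part of the survivor set outside $U_1$. So the covering condition fails. ∎

## 8. Proof of Theorem E

Assume (E). Nonempty cylinders are open, so $P(0)\ge0$. With $\Lambda=\int\log^+\sup|T'_\omega|\,dm$,
$$-(t-s)\Lambda\le P(t)-P(s)\le-(t-s)\chi\qquad(0\le s\le t).$$
Also $P(1)\le0$. Otherwise (H2) would hold at $t=1$, and Lemma 4 would contradict $\int L^n1\,dx\le1$. So $P(t)$ has a unique zero $t_0$, and $t_0\in[0,1]$.

For $0<t\le1$, the weight $g^t$ satisfies (H1) with exponent $p/t$, because $|a^t-b^t|\le|a-b|^t$ and $\log^+\#\mathcal Z_\omega\in L^1$. Its value of $\theta$ is $-t\chi$. **Hence (H2) holds automatically at $t_0$ whenever $t_0>0$.**

**Lemma 11.** *Let $\mu$ be ergodic. Then $\dim_H\mu_\omega=h_\mu/\chi_\mu$. If $h_\mu>0$, then $-\frac1n\log|Z_n(x)|\to\chi_\mu$ almost everywhere.*

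*Proof.* We have $\chi_\mu\ge\chi>0$, and cylinders shrink to points because $|Z_n(x)|\le\Theta_n$. Let $o_l(\omega,x)$ be the oscillation of $\log|T'_\omega|$ on $Z_l(x)$. These functions are integrable and decrease to zero. For each $l$, the oscillation of $\log|(T^n_\omega)'|$ on $Z_n(x)$ is at most
$$\sum_{j<n}o_l\circ T^j+\sum_{n-l<j<n}o_1\circ T^j.$$
By Birkhoff's theorem, and letting $l\to\infty$, this oscillation is $o(n)$. Therefore
$$|Z_n(x)|=|T^n_\omega Z_n(x)|\,e^{-n\chi_\mu+o(n)}.\tag{8.1}$$
Since $|T^n_\omega Z_n(x)|\le1$ and $\mu_\omega(Z_n(x))=e^{-nh_\mu+o(n)}$, the upper local dimension is at most $h_\mu/\chi_\mu$ almost everywhere. This proves the upper bound and settles the case $h_\mu=0$.

Suppose $h_\mu>0$. We use the idea behind Keller's lifting theorem [K]. In the natural extension, with orbit $(x_n)_{n\in\mathbb Z}$, put
$$D=\bigcap_{n\ge1}T^n_{\sigma^{-n}\omega}Z_n(x_{-n}).$$
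This interval contains $x_0$ and is determined by $\omega$ and the branch labels at negative times. If it were almost surely a point, these data would determine the label at time zero, forcing $h_\mu=0$. So $|D|\ge c$ with positive probability, for some $c>0$.

It follows that $|T^{n}_\omega Z_{n}(x)|\ge c$ along a sequence $n_i$ with $n_{i+1}/n_i\to1$. By (8.1) and the monotonicity of $|Z_n(x)|$, we get $-\frac1n\log|Z_n(x)|\to\chi_\mu$.

Fix a small $\epsilon>0$. Every set of full $\mu_\omega$-measure contains a set $G$ of positive measure on which, for all $n$ beyond some $n_0$,
$$|Z_n(x)|\ge r_n:=e^{-n(\chi_\mu+\epsilon)},\qquad\mu_\omega(Z_n(x))\le e^{-n(h_\mu-\epsilon)}.$$
An interval shorter than $r_n$ meets at most two of these cylinders. The mass distribution principle gives $\dim_HG\ge(h_\mu-\epsilon)/(\chi_\mu+\epsilon)$. ∎

For $t>t_0$, the $n$-cylinders cover $X_\omega$ and satisfy $\sum|Z|^t\le e^{nP(t)+o(n)}\to0$. So $\dim_HX_\omega\le t_0$, which settles the case $t_0=0$.

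Let $t_0>0$ and apply Theorem B to $g^{t_0}$. Since $P(t_0)=0$, the ergodic measures with $h_\mu=t_0\chi_\mu$ form a finite nonempty set. By Lemma 11 these are exactly the ergodic measures of dimension $t_0$. In particular $\dim_HX_\omega=t_0$.

Finally, suppose $P(1)>-\chi$. Theorem B applies at $t=1$ and gives $P(1)=\max_\mu(h_\mu-\chi_\mu)$. An ergodic maximiser has $h_\mu\ge P(1)+\chi>0$. By Lemma 11,
$$\Sigma_n\ \ge\ \operatorname{Leb}\{g^n_\omega>0\}\ \ge\ \int\frac{|Z_n(x)|}{\mu_\omega(Z_n(x))}\,d\mu_\omega(x)\ \ge\ e^{nP(1)+o(n)}.$$
This gives the escape rate. ∎

In the last case, Theorem A(b) also provides an absolutely continuous conditionally invariant measure over $\hat\Omega$, namely the normalisation of $q_k\,dx$.
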